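\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\supp}{\operatorname{supp}}

\title{Rigidity of linear isometric transfer systems\\ for elementary Abelian groups}
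\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $G$-universe $U$ has a linear isometries operad, whose homotopy type is recorded by a saturated transfer system. For cyclic groups this invariant forgets nearly everything about $U$. We prove that for $G=(C_p)^n$, with $p$ fixed and $n\to\infty$, it determines almost every universe, up to Galois conjugation for odd $p$ and up to twisting by a character for $p=2$. This yields an asymptotic formula for the number of homotopy types of linear isometries operads. We also prove two replacements for J.~Rubin's saturation conjecture, which is false beyond rank two. As $p\to\infty$, almost every saturated transfer system on $(C_p)^n$ is linear isometric if and only if $n\le3$. For every finite group, the saturated $N_\infty$ operads are exactly the fixed points of linear isometries operads.
\end{abstract}

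\maketitle

\section{Introduction}

Let $G$ be a finite group. The multiplication on an $E_\infty$ ring $G$-spectrum indexed on a universe $U$ is governed by the linear isometries operad $\cL(U)$. A.~Blumberg and M.~Hill \cite{BH} placed these among the $N_\infty$ operads and asked which $N_\infty$ operads they account for. Homotopy types of $N_\infty$ operads correspond to transfer systems (see Theorem~\ref{classification}). Those which come from some $\cL(U)$ are called \emph{linear isometric}, and they are always \emph{saturated}.

Following work of J.~Rubin \cite{rubin}, the problem has been approached through the \emph{saturation conjecture}, which predicts that for suitable $G$ every saturated transfer system is linear isometric. U.~Hafeez, P.~Marcus, K.~Ormsby, and A.~Osorno \cite{HMOO} counted the saturated transfer systems on $C_{p^mq^n}$ and proved the conjecture for $C_{pq^n}$ with $p,q>3$. J.~Bannwart \cite{bannwart} extended this to $C_{p^mq^n}$. E.~MacBrough \cite{macbrough} proved it for cyclic groups of order prime to $6$ and for Abelian groups of rank two whose primes are large in terms of their exponents; see \cite{CGM} for further cyclic groups and \cite{aitken} for non-Abelian ones. MacBrough also showed that the conjecture fails for every Abelian group of rank at least three, and he expected the classification of linear isometries operads for such groups to be extremely difficult. We take up two questions left by this failure:
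\begin{enumerate}[(1)]
\item In high rank, when are $\cL(U)$ and $\cL(U')$ equivalent, and how many homotopy types occur?
\item What remains true of the saturation conjecture?
\end{enumerate}

Let $\ell(G)$ be the number of homotopy types of linear isometries operads for $G$. There are $2^{r(G)}$ isomorphism classes of universes, where $r(G)$ is the number of nontrivial irreducible real representations, and ``almost every universe'' refers to this finite set. Our main result answers the first question.

\begin{theorem}[see Theorem~\ref{rigidity}]\label{intro rigidity}
Fix a prime $p$, let $G=(C_p)^n$, and let $n\to\infty$. Almost every $G$-universe $U$ has the following property. For any $G$-universe $U'$, the operads $\cL(U)$ and $\cL(U')$ are equivalent if and only if
\begin{itemize}
\item $U'$ is Galois conjugate to $U$, when $p$ is odd;
\item $U'\cong U\otimes\chi$ for a one-dimensional real representation $\chi$, when $p=2$.
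\end{itemize}
Furthermore,
\[
 \ell\bigl((C_p)^n\bigr)\sim\frac{2^{(p^n+1)/2}}{p-1}\quad(p\text{ odd}),
 \qquad\qquad
 \ell\bigl((C_2)^n\bigr)\sim 2^{2^n-n}.
\]
\end{theorem}

For comparison, when $p$ is odd the cyclic group $C_{p^n}$ has just as many universes as $(C_p)^n$, but only $2^n$ linear isometries operads \cite{rubin}. Our proof recovers $U$ from only part of the transfer system, namely the list of subgroups $H$ for which $\cL(U)$-algebras have the norm $N_e^H$. A weaker form of the count holds much more generally: $\log_2\ell(G)\sim r(G)$ for all Abelian groups of bounded exponent (Theorem~\ref{bounded}).

We give two answers to the second question. The first concerns large primes, the setting of Rubin's conjecture. The second is elementary, and applies to all finite groups.

\begin{theorem}[see Theorem~\ref{rank three}]
Fix $n$ and let $p\to\infty$. The proportion of saturated transfer systems on $(C_p)^n$ which are linear isometric tends to $1$ if $n\le3$ and to $0$ if $n\ge4$.
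\end{theorem}

\begin{theorem}[see Theorem~\ref{fixed points}]
For any finite group $G$, a $G$-$N_\infty$ operad has saturated transfer system if and only if it is equivalent to $\cL(U)^\Lambda$ for some finite extension $1\to\Lambda\to\widetilde G\to G\to1$ and some $\widetilde G$-universe $U$.
\end{theorem}

\begin{remark}
Theorem~\ref{intro rigidity} classifies almost all linear isometries operads for $(C_p)^n$, but not all of them. We do not give a criterion that decides whether an arbitrary saturated transfer system is linear isometric.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:trans} reviews transfer systems and translates our problem into one about cosets inside a subset of $\FF_p^n$. Section~\ref{sec:flats} studies these cosets for a random subset. Section~\ref{sec:enum} proves rigidity and carries out the enumeration. Section~\ref{sec:sat} treats the saturation conjecture, and is independent of Sections~\ref{sec:flats} and~\ref{sec:enum}.

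\section{$N_\infty$ operads and transfer systems}\label{sec:trans}

\subsection{$N_\infty$ operads}
A \emph{$G$-$N_\infty$ operad} is an operad $\cO$ in $G$-spaces such that each $\cO(m)$ is $\mathfrak S_m$-free, has a $G$-fixed point, and has empty or contractible fixed points for every subgroup of $G\times\mathfrak S_m$. A \emph{$G$-universe} is a countably infinite-dimensional orthogonal representation $U$ which contains the trivial representation and contains each of its irreducible summands infinitely often. The spaces $\cL(U)(m)$ of linear isometries $U^m\to U$ form a $G$-$N_\infty$ operad.

\begin{definition}
A \emph{$G$-transfer system} is a partial order $\to$ on the subgroups of $G$ which refines inclusion, is invariant under conjugation, and satisfies $K\cap L\to L$ whenever $K\to H$ and $L\le H$. It is \emph{saturated} if $K\to H$ and $K\le L\le H$ imply $L\to H$.
\end{definition}

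For an $N_\infty$ operad $\cO$, put $K\to_\cO H$ if $K\le H$ and the graph of the action of $H$ on $H/K$ fixes a point of $\cO([H:K])$. We use the following results.

\begin{theorem}[\cite{BH,BP,GW,rubin_comb,BBR,rubin}]\label{classification}
The assignment $\cO\mapsto(\to_\cO)$ is a bijection from homotopy types of $G$-$N_\infty$ operads to $G$-transfer systems. For $\cO=\cL(U)$ the transfer system is saturated, and for $K\le H$ we have $K\to_\cO H$ if and only if $\RR[H/K]\otimes U$ embeds $H$-equivariantly in $U$.
\end{theorem}

\subsection{Cofibrant subgroups}
Following \cite{macbrough}, call $H$ \emph{cofibrant} if $K\to H$ holds only for $K=H$. The next lemma is known; see \cite{macbrough,bao}.

\begin{lemma}\label{cofibrant}
In a saturated transfer system, $K\to H$ if and only if $K\le H$ and $K$ contains every cofibrant subgroup of $H$. This gives a bijection between saturated transfer systems and families of subgroups which contain $e$ and are closed under joins and conjugation.
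\end{lemma}

\begin{proof}
If $K\to H$ and $K'\to H$ then $K\cap K'\to H$, so there is a least subgroup $H^\circ$ with $H^\circ\to H$. It is cofibrant by transitivity. If $C\le H$ is cofibrant then $C\cap H^\circ\to C$, so $C\le H^\circ$. Thus $H^\circ$ is the largest cofibrant subgroup of $H$, and in particular joins of cofibrant subgroups are cofibrant. By saturation, $K\to H$ exactly when $H^\circ\le K\le H$. Conversely, for any family as in the statement, the same rule defines a saturated transfer system whose cofibrant subgroups are the members of the family.
\end{proof}

\subsection{Universes for Abelian groups}
Let $G$ be Abelian, with character group $\widehat G$ written additively. We describe a universe by the set $X$ of characters that are \emph{missing} from its complexification. This identifies isomorphism classes of universes with
\[
 \cX=\{X\subseteq\widehat G\sm\{0\}\mid X=-X\}.
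\]
An \emph{orbit} is a set $\{z,-z\}$ with $z\ne0$, so there are $r=r(G)$ orbits. A uniformly random $X\in\cX$ contains each orbit independently with probability $1/2$. For $W\le\widehat G$, let $X/W\subseteq\widehat G/W$ be the set of cosets of $W$ contained in $X$. We write $H^\perp$ for the annihilator of $H\le G$.

\begin{lemma}\label{dictionary}
In the transfer system attached to $X$, we have $K\to H$ for $K\le H$ if and only if $X/H^\perp$ is invariant under translation by $K^\perp$. Consequently:
\begin{enumerate}[(a)]
\item $e\to H$ if and only if $X$ contains no coset of $H^\perp$;
\item $H$ is cofibrant if and only if $X/H^\perp$ has no nonzero period;
\item if $\lambda$ is an integer prime to $|G|$, $t\in\widehat G$, and $\lambda X+t\in\cX$, then $X$ and $\lambda X+t$ have the same transfer system.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters of $H$ missing from the universe form the set $X/H^\perp$, and the characters occurring in $\CC[H/K]$ form the group $K^\perp/H^\perp$. Now apply Theorem~\ref{classification}. For (a), recall that $0\notin X$.
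\end{proof}

Multiplication by $\lambda$ is Galois conjugation, and translation by $t$ is tensoring with a character.

\section{Flats in a random universe}\label{sec:flats}

Throughout this section and the next, $p$ is fixed and $n\to\infty$. Implied constants, and the positive constants denoted $c$, may depend on $p$. Until Section~\ref{sec:bounded} we identify the character group of $(C_p)^n$ with $V=\FF_p^n$.

\begin{notation}
Put $N=p^n$ and
\[
 \delta=n^{-5},\qquad\eps=n^{-6},\qquad\theta=n^{-20}.
\]
Let $k$ be least such that $q=p^k$ is at least $30\log_2N$. Then $q=\Theta(n)$ and $k\to\infty$. A \emph{flat} is a coset of a $k$-dimensional subspace of $V$, called its \emph{direction}. A \emph{line} is a coset of a one-dimensional subspace. For $Y\subseteq V$, let $\cD(Y)$ be the set of directions of flats contained in $Y$.
\end{notation}

By Lemma~\ref{dictionary}(a), the transfer system attached to $X$ determines $\cD(X)$. Our aim is to recover $X$ from $\cD(X)$. We have chosen $k$ so that a random $X$ contains a great many flats, while any given direction is very unlikely to occur.

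\subsection{Typical sets}
Call a coordinate subspace $A\le V$ \emph{large} if $\dim A\ge n/3$. If $A$ is large and $B\subseteq A$ is a point or a line, put
\[
 \Phi^X_A(B)=\{\text{flats }\varphi\mid B\subseteq\varphi\subseteq A\text{ and }\varphi\sm B\subseteq X\}.
\]
When $0\notin B$, the expected size of this set for random $X$ depends only on $A$ and $\dim B$. Denote it by $\mu_A$ for points and $\nu_A$ for lines. We omit the subscript $A$ when $A=V$. A flat avoiding $0$ meets $q$ different orbits, so counting pairs consisting of a flat and a line through a given point shows that
\begin{equation}\label{nu}
 \nu\ge2^{p-1}\frac{q-1}{N}\,\mu\ge\frac{q}{N}\,\mu .
\end{equation}
Call a point $z\ne0$ \emph{irregular} if $|\Phi^X(z)|>(1+\eps)\mu$, and \emph{regular} otherwise.

\begin{definition}
A set $X\in\cX$ is \emph{typical} if it has the following properties.
\begin{enumerate}[(T1)]
\item Let $A$ be large, let $B\subseteq A\sm\{0\}$ be a point or a line, let $\gamma\in\{1/2,\eps\}$, and let $E\subseteq A$ have size at most $\gamma^2|A|/n^3$. Then the number of members of $\Phi_A^X(B)$ disjoint from $E\sm B$ is at least $(1-\gamma)\mu_A$ if $B$ is a point, and at least $(1-\gamma)\nu_A$ if $B$ is a line.
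\item If $A$ is large and $z\in A\sm X$, then at most $\mu_AN^{-10}$ members of $\Phi^X_A(z)$ have direction in $\cD(X)$.
\item There are at most $n^{15}$ irregular points.
\item For all $S,E\subseteq V$, the number of pairs $(s,z)\in S\times E$ such that $(1-t)s+tz\in X$ for all $t\in\FF_p\sm\{0,1\}$ differs from $2^{2-p}|S||E|$ by at most $N^{9/5}$.
\item $\bigl||X|-N/2\bigr|\le N^{2/3}$.
\end{enumerate}
\end{definition}

\begin{prop}\label{typical}
Almost every $X\in\cX$ is typical.
\end{prop}

\begin{proof}
Fix a large $A$ and a point or line $B\subseteq A\sm\{0\}$. Consider the events $\varphi\sm B\subseteq X$, for flats $\varphi$ with $B\subseteq\varphi\subseteq A\sm\{0\}$. Each asks for $q-|B|$ orbits to lie in $X$. Let $m$ be the sum of their probabilities. Let $\Delta$ be the sum, over ordered pairs $(\varphi,\psi)$ whose events involve a common orbit, of the probability that both occur; we allow $\varphi=\psi$.

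Write $\langle\,\cdot\,\rangle$ for linear span, and suppose that $\langle\varphi\rangle\cap\langle\psi\rangle$ has dimension $\dim\langle B\rangle+j$. Each common orbit meets $(\varphi\cap\langle\psi\rangle)\sm B$. Hence there is none if $j=0$, and there are at most $p^{j+1}$ in general. Now fix $\varphi$ and choose $\psi$ uniformly. The space $\langle\varphi\rangle/\langle B\rangle$ has at most $q^j$ subspaces of dimension $j$, and each lies in $\langle\psi\rangle/\langle B\rangle$ with probability at most $(pq/|A|)^j$. Therefore
\begin{equation}\label{Delta}
 \frac{\Delta}{m^2}\le\sum_{j=1}^k\Bigl(\frac{pq^2}{|A|}\Bigr)^j2^{p^{j+1}}=O\Bigl(\frac{n^2}{|A|}\Bigr).
\end{equation}
For the last step, note that $p^{j+1}/j=o(n)$ uniformly for $1\le j\le k$, so the terms with $j\ge2$ add up to at most $2^{o(n)}/|A|^2$.

(T1) A point outside $B$ lies in at most a fraction $2q/|A|$ of our flats. So the flats disjoint from $E\sm B$ contribute at least $(1-\gamma/2)m$ to the expectation. Janson's inequality \cite{janson} says that the number of events of this kind which occur falls $t$ below its mean with probability at most $\exp(-t^2/2\Delta)$. By \eqref{Delta}, the failure probability for given $A,B,\gamma,E$ is at most $\exp(-c\gamma^2|A|/n^2)$. For given $A$ and $\gamma$ there are only $\exp(O(\gamma^2|A|n^{-3}\log n))$ choices of $B$ and $E$, and there are at most $2^n$ choices of $A$.

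(T2) Fix $A$ and $z\in A$, allowing $z=0$. Let $f$ be the number of flats in $A$ through $z$, so that $\mu_A\ge2^{-q}f$. If $z\notin X$ and $\varphi\in\Phi_A^X(z)$ has direction in $\cD(X)$, then $X$ contains a parallel flat other than $\pm\varphi$. Such a flat involves no orbit that meets $\varphi$, and lies in $X$ with probability at most $2^{-q}$. The event $\varphi\sm\{z\}\subseteq X$ has probability at most $2^{-(q-1)/2}$. Thus the expected number of these $\varphi$ is at most
\[
 f\cdot2^{-(q-1)/2}\cdot N2^{-q}\le2\mu_AN^{-14}.
\]
Apply Markov's inequality and sum over the at most $N^2$ pairs $(A,z)$.

(T3) The variance of $|\Phi^X(z)|$ is at most $\Delta$. By \eqref{Delta} and Chebyshev's inequality, the expected number of irregular points is $O(n^{14})$.

(T4) Let $M(s,z)$ be the indicator of the stated condition minus $2^{2-p}$; for $p=2$ this is zero. Two applications of Cauchy--Schwarz give
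\[
 \Bigl|\sum_{S\times E}M(s,z)\Bigr|^4\le N^4\sum_{s,s',z,z'\in V}M(s,z)M(s',z)M(s,z')M(s',z'),
\]
and the right side is nonnegative. If $s,s',z,z'$ are linearly independent, the four factors involve disjoint sets of orbits and have mean zero. So the right side has expectation $O(N^7)$, and is almost always at most $N^{36/5}$.

(T5) This follows from the Chernoff bound.
\end{proof}

\subsection{Testing membership}
Suppose that all points of a flat other than $z$ are known to lie in $X$. Then the presence of its direction in $\cD(X)$ is strong evidence that $z\in X$. This is the familiar idea of local decoding.

\begin{definition}
Let $A$ be large, $Y\subseteq V$, and let $\cD$ be a set of directions. A point $z\in A$ \emph{passes the test} $(A,Y,\cD)$ if more than $\mu_AN^{-10}$ flats $\varphi$ with $z\in\varphi\subseteq A$ have $\varphi\sm\{z\}\subseteq Y$ and direction in $\cD$.
\end{definition}

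Property (T2) gives the following.

\begin{lemma}\label{sound}
If $X$ is typical, $Y\subseteq X$, and $\cD\subseteq\cD(X)$, then every point passing the test $(A,Y,\cD)$ lies in $X$.\hfill\qedsymbol
\end{lemma}

To start testing we need a very small set from which most points can be reached. We use vectors of low weight, in the spirit of the missing-digit constructions of Kakeya sets in \cite{KLSS}. Put
\[
 \Omega=\bigl\{z\in V\bigm||\supp z|\le(1-\tfrac1p)(1-\tfrac1{2p})n\bigr\}.
\]
Call $x$ \emph{standard} if $n/3\le|\supp x|\le(1-\frac1p)(1+\frac1{4p})n$. For standard $x$, let $A_x$ be the large subspace of vectors supported in $\supp x$.

\begin{lemma}\label{seed}
We have $|\Omega|\le e^{-cn}N$, and at most $e^{-cn}N$ points are not standard. If $x$ is standard then $|A_x\sm\Omega|\le e^{-cn}|A_x|$.
\end{lemma}

\begin{proof}
The support of a random vector in $V$ has binomially distributed size with mean $(1-\frac1p)n$. For a random vector in $A_x$ the mean is at most $(1-\frac1p)(1-\frac3{4p})n$. All three claims follow from the Chernoff bound.
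\end{proof}

\section{Rigidity and enumeration of linear isometric transfer systems}\label{sec:enum}

Call two typical sets $X$ and $X'$ \emph{partners} if $\cD(X)=\cD(X')$. Every flat $\varphi\subseteq X$ is then parallel to a flat in $X'$. Let $\varphi'$ be the first of these in a fixed ordering of all flats.

A priori, the positions of the various $\varphi'$ have nothing to do with one another. We first show that they must: unless flats through a common point of $X$ tend to go to flats through a common point of $X'$, the set $X'$ has a description so short that few sets can have one. We then show that the resulting correspondence between points is affine.

\subsection{Anchors}

\begin{definition}
Let $X,X'$ be partners. A point $y\in X'$ is an \emph{anchor} of $x\in X$ if fewer than $\delta\mu$ flats $\varphi\in\Phi^X(x)$ have $y\notin\varphi'\cup-\varphi'$. We say that $X'$ is \emph{anchored to} $X$ if more than half of its points are anchors of points of $X$.
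\end{definition}

The relation is unchanged on replacing $x$ by $-x$ or $y$ by $-y$.

\begin{lemma}\label{unique}
The anchors of a point $x\in X$ form at most one orbit.
\end{lemma}

\begin{proof}
Suppose $y_1,y_2$ are anchors with $y_1\ne\pm y_2$. By (T1), at least $(1-\eps)\mu$ flats in $\Phi^X(x)$ avoid the points $x+y_1\pm y_2$. For one of them, $\varphi'$ meets the orbits of both $y_1$ and $y_2$. The direction of this $\varphi$ contains $y_1+y_2$ or $y_1-y_2$, a contradiction.
\end{proof}

\begin{prop}\label{compression}
Let $\cB$ be the set of typical $X'$ which have a partner to which they are not anchored. Then $|\cB|=o(2^r)$.
\end{prop}

\begin{proof}
For each $X'\in\cB$ fix such a partner $X$, and let $I$ be the set of irregular points lying in $X$. Let $R$ be a random set containing each orbit independently with probability $\theta$. We will erase the part of $X'$ inside $R$, and recover much of it by way of $X$. Define
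\begin{align*}
 X_1&=\{z\text{ standard}\mid z\text{ passes }(A_z,\ X\cap\Omega,\ \cD(X'\sm R))\},\\
 X_2&=I\cup\{z\mid z\text{ passes }(V,\ X_1,\ \cD(X'\sm R))\},\\
 X_3&=\{z\mid z\text{ passes }(V,\ X'\sm R,\ \cD(X_2))\}.
\end{align*}
By Lemma~\ref{sound}, we have $X_1\subseteq X$, $X_2\subseteq X$, and $X_3\subseteq X'$. All three sets are determined by the data
\begin{equation}\label{data}
 X'\sm R,\qquad X\cap\Omega,\qquad I.
\end{equation}
In Steps 1--3 the sets $X,X'$ are fixed and only $R$ is random.

\textbf{Step 1: $X_1$ is almost all of $X$.}
Let $x\in X$ be standard and put $A=A_x$. By Lemma~\ref{seed} and (T1) with $E=A\sm\Omega$, at least $\mu_A/2$ flats $\varphi$ in $A$ through $x$ have all their other points in $X\cap\Omega$. Each lies in $X$, and $\varphi'$ meets $R$ with probability at most $q\theta$. Except with probability $2q\theta$, at least half of them have $\varphi'\subseteq X'\sm R$, and then $x\in X_1$. The expected size of $X\sm X_1$ is therefore $O(n^{-19}N)$. So with probability $1-o(1)$,
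\begin{equation}\label{approx}
 |X\sm X_1|\le\eps^2N/n^3 .
\end{equation}

\textbf{Step 2: a point is rarely lost from $X_2$ unless its anchor is erased.}
Call a regular point $x\in X$ \emph{blocked} if fewer than $\delta\mu/2$ flats $\varphi\in\Phi^X(x)$ have $\varphi'\cap R=\varnothing$. Suppose \eqref{approx} holds. By (T1) and regularity, at most $2\eps\mu$ members of $\Phi^X(x)$ contain a point of $X\sm X_1$ other than $x$. Since $\delta/2-2\eps>N^{-10}$, it follows that
\begin{equation}\label{unblocked}
 \text{if \eqref{approx} holds, then every point of $X$ which is not blocked lies in $X_2$.}
\end{equation}

Fix a regular $x\in X$. For an orbit $o$, let $w(o)\mu$ be the number of $\varphi\in\Phi^X(x)$ for which $\varphi'$ meets $o$. Then $\sum_ow(o)\le2q$. Suppose that $x$ is blocked and that $R$ contains no anchor of $x$. Since $|\Phi^X(x)|\ge(1-\eps)\mu$, we have $\sum_{o\subseteq R}w(o)\ge1/2$. For each $o\subseteq R$, at least $\delta\mu$ of the $\varphi$ have $\varphi'$ disjoint from $o$, and at least $\delta\mu/2$ of those have $\varphi'$ meeting another orbit in $R$. Hence
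\[
 \sum_{\substack{o,\tilde o\subseteq R\\ o\ne\tilde o}}w(o)w(\tilde o)\ge\frac\delta4 .
\]
The left side has expectation at most $4q^2\theta^2$, so this occurs with probability at most $16q^2\theta^2/\delta$. Together with Lemma~\ref{unique}, this shows that if $y\ne0$ is not an anchor of $x$, then
\begin{equation}\label{blocked}
 \Pr(x\text{ is blocked}\mid y\in R)\le\theta+16q^2\theta/\delta=O(n^{-13}).
\end{equation}

\textbf{Step 3: $X_3$ contains much of $R$.}
Let $Y$ be the set of points of $X'$ which are not anchors of any point. By hypothesis and (T5), $|Y|\ge N/5$. Fix $y\in Y$. For each $\psi\in\Phi^{X'}(y)$, fix a parallel flat $\psi^*\subseteq X$. Call $\psi$ \emph{spoiled} if $\psi\sm\{y\}$ meets $R$ or $\psi^*$ contains a blocked point. The set $\psi\sm\{y\}$ does not meet the orbit of $y$, because $0\notin\psi$. So by \eqref{blocked},
\[
 \Pr(\psi\text{ is spoiled}\mid y\in R)\le q\theta+O(qn^{-13})=o(1).
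\]
Thus, given $y\in R$, with probability $1-o(1)$ at most half of $\Phi^{X'}(y)$ is spoiled, which leaves at least $\mu/4$ unspoiled flats by (T1). If \eqref{approx} holds as well, then $\psi^*\subseteq X_2$ for each of these by \eqref{unblocked}, and so $y\in X_3$.

The expected number of $y\in Y\cap R$ with more than half of $\Phi^{X'}(y)$ spoiled is $o(\theta|Y|)$. Also $|Y\cap R|\sim\theta|Y|$ with probability $1-o(1)$, by Chebyshev's inequality. Combining these facts with Step 1, we find that with probability at least $1/2$,
\begin{equation}\label{saving}
 |X_3\cap R|\ge\theta N/10 .
\end{equation}

\textbf{Step 4: counting.}
By averaging, there is a single set $R$ for which \eqref{saving} holds for at least half of the sets $X'\in\cB$. Let $u$ be its number of orbits. By (T3), the data \eqref{data} can be chosen in at most $2^{r-u}2^{|\Omega|}(N+1)^{n^{15}}$ ways. They determine $X_3$, and hence at least $\theta N/20$ orbits in $R$ which must lie in $X'$. This leaves at most $2^{u-\theta N/20}$ choices for $X'\cap R$. Therefore
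\[
 |\cB|\le2\cdot2^{r}\cdot2^{|\Omega|}\,(N+1)^{n^{15}}\,2^{-\theta N/20},
\]
which is $o(2^r)$ by Lemma~\ref{seed}.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{affine}
Let $X,X'$ be partners, with $X'$ anchored to $X$. Then $\lambda X+t\subseteq X'$ for some $\lambda\in\FF_p^\times$ and $t\in V$.
\end{prop}

\begin{proof}
For each orbit of anchors in $X'$, choose an orbit in $X$ that it anchors. By Lemma~\ref{unique} the chosen orbits are distinct. Their union $X_*$ has at least $N/5$ points. For $x\in X_*$ choose an anchor $\pi(x)$; then $\pi(x)=\pm\pi(z)$ only if $x=\pm z$.

Let $x\in X_*$ and $z\ne x$, and suppose that the line $L$ through $x$ and $z$ lies in $X$. Then $\Phi^X(L)\subseteq\Phi^X(x)$. Call the ordered pair $(x,z)$ \emph{faulty} if more than $\nu/10$ flats $\varphi\in\Phi^X(L)$ have $\pi(x)\notin\varphi'\cup-\varphi'$, and \emph{sound} otherwise. Fewer than $\delta\mu$ flats in $\Phi^X(x)$ have this property, and each has $q$ points. By \eqref{nu},
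\begin{equation}\label{faulty}
 \text{for each $x\in X_*$, at most $10\delta N$ pairs $(x,z)$ are faulty.}
\end{equation}
If $(x,z)$ is sound, then by (T1) some $\varphi\in\Phi^X(L)$ has $\pi(x)\in\varphi'\cup-\varphi'$. Since $X'=-X'$, we obtain
\begin{equation}\label{parallel}
 \pm\pi(x)+\FF_p(z-x)\subseteq X' .
\end{equation}

Now suppose that $x,z\in X_*$ and that both $(x,z)$ and $(z,x)$ are sound. Let $E$ consist of the points $x+\pi(z)\pm\pi(x)$. By (T1), at least $(1-\eps)\nu$ members of $\Phi^X(L)$ avoid $E\sm L$. For one of them, $\varphi'$ meets the orbits of both $\pi(x)$ and $\pi(z)$. This $\varphi$ contains a point of $E$, which must therefore lie on $L$. It follows that
\begin{equation}\label{ratio}
 \pi(z)=\pm\bigl(\pi(x)+\lambda(z-x)\bigr)\qquad\text{for some }\lambda\in\FF_p .
\end{equation}

By (T4) and \eqref{faulty}, at least $cN^2$ pairs of points of $X_*$ are sound in both orders. So there are $x\in X_*$, $\lambda\in\FF_p$, and $S\subseteq X_*$ with $|S|\ge cN/p$ such that \eqref{ratio} holds with this $x$ and $\lambda$ for all $z\in S$. We have $\lambda\ne0$, because $\pi(z)=\pm\pi(x)$ for at most two points $z$. Put
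\[
 \alpha(z)=\pi(x)+\lambda(z-x),\qquad E_0=\{z\in X\mid\alpha(z)\notin X'\}.
\]
Thus $\alpha(s)=\pm\pi(s)$ for $s\in S$, and in particular $S\cap E_0=\varnothing$. If $s\in S$ and $(s,z)$ is sound, then $\alpha(z)=\alpha(s)+\lambda(z-s)$ lies in $X'$ by \eqref{parallel}. Hence every pair in $S\times E_0$ whose line lies in $X$ is faulty. By (T4) and \eqref{faulty},
\[
 2^{2-p}|S||E_0|\le10\delta N|S|+N^{9/5},
\]
and so $|E_0|=O(\delta N)$.

Finally, let $z$ be any point of $X$. By (T1) with $\gamma=1/2$, at least $\mu/2$ flats $\varphi\in\Phi^X(z)$ avoid $E_0\sm\{z\}$. For each of them, $\alpha(\varphi)$ belongs to $\Phi^{X'}(\alpha(z))$, and its direction is that of $\varphi$, which lies in $\cD(X)=\cD(X')$. By (T2) for $X'$, we conclude that $\alpha(z)\in X'$.
\end{proof}

We can now prove Theorem~\ref{intro rigidity}, in a slightly stronger form.

\begin{theorem}\label{rigidity}
For almost every $X\in\cX$, the only sets $X'\in\cX$ with $\cD(X')=\cD(X)$ are the sets $\lambda X$ with $\lambda\in\FF_p^\times$ if $p$ is odd, and the sets $X+t$ with $t\notin X$ if $p=2$. Moreover,
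\[
 \ell\bigl((C_p)^n\bigr)\sim\frac{2^r}{h},\qquad\text{where}\quad
 h=\begin{cases}(p-1)/2&\text{if $p$ is odd,}\\ N/2&\text{if }p=2.\end{cases}
\]
\end{theorem}

\begin{proof}
Partition $\cX$ into \emph{classes} by declaring $X$ equivalent to $\lambda X+t$ whenever $\lambda\ne0$ and the latter set lies in $\cX$. By Lemma~\ref{dictionary}, the transfer system is constant on each class and determines $\cD$.

Call $X$ \emph{plain} if it satisfies (T5) and is preserved by no map $z\mapsto\lambda z+t$ other than $z\mapsto\pm z$. Any other such map sends all but two points out of their own orbits, so it preserves a random $X$ with probability at most $2^{-cN}$. Together with the Chernoff bound, this shows that at most $2^re^{-N^{1/4}}$ sets are not plain. Let $X$ be plain. If $p$ is odd and $\lambda X+t$ is symmetric, then $X$ has period $2t/\lambda$, so $t=0$. The class of $X$ then consists of the $h$ sets $\lambda X$. If $p=2$, it consists of the $N-|X|\sim h$ sets $X+t$ with $t\notin X$. Hence the number of classes is asymptotic to $2^r/h$.

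Call a class \emph{good} if it contains a typical set outside $\cB$. By Propositions~\ref{typical} and~\ref{compression}, all but $o(2^r/h)$ classes are good. If $X,X'\notin\cB$ are partners, then each is anchored to the other. Proposition~\ref{affine}, applied in both directions, gives $|X|=|X'|$ and then $X'=\lambda X+t$. So distinct good classes have distinct values of $\cD$.

It follows that each class which is not good shares its value of $\cD$ with at most one good class. Thus all but $o(2^r/h)$ classes share their value of $\cD$ with no other class. Both assertions follow.
\end{proof}

\subsection{Abelian groups of bounded exponent}\label{sec:bounded}
The membership test alone gives the logarithm of $\ell(G)$ for a much larger class of groups.

\begin{theorem}\label{bounded}
For each $m$ there is $c>0$ such that all Abelian groups $G$ of exponent at most $m$ satisfy
\[
 r(G)-O(|G|^{1-c})\le\log_2\ell(G)\le r(G).
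\]
\end{theorem}

\begin{proof}
The upper bound counts universes. For the lower bound, let $|G|$ be large and allow constants to depend on $m$. For some prime $p\le m$, the subgroup $\widehat G[p]$ of elements killed by $p$ has dimension $d\ge\log_m|G|$. Choose a subspace $V\le\widehat G[p]$ of dimension $n=\lfloor d/4\rfloor$. If $p=2$ and $|2\widehat G|\le2^{2n}$, choose it so that $V\cap2\widehat G=0$.

Call a coset of $V$ \emph{free} if its points are nonzero and lie in distinct orbits. A coset $z+V$ with $2z\notin V$ is free. If $p=2$ and $V\cap2\widehat G=0$, every coset other than $V$ is free. In all other cases, the fraction of $z$ with $2z\in V$ is at most $|V|/|2\widehat G|\le2^{-n}$. So all but $O(|G|^{1-c})$ points lie in free cosets. Identify each free coset affinely with $\FF_p^n$, so that it has its own copy of $\Omega$ and its own standard points.

Take $k$ least with $q=p^k\ge30\log_2|G|$, so again $q=\Theta(n)$. Let flats be the cosets in $\widehat G$ of $k$-dimensional subspaces of $V$, and define $\cD(X)$ accordingly. Let $X$ be random, and let $x$ be a standard point of a free coset. Let $Z$ count the flats in $A_x$ through $x$ whose other points all lie in $X\cap\Omega$. By Lemma~\ref{seed}, at least half of the flats in $A_x$ through $x$ have their other points in $\Omega$. Two random flats in $A_x$ through $x$ meet in dimension $j$ with probability at most $(q^2/|A_x|)^j$, and then share $p^j-1$ points besides $x$. Summing as in \eqref{Delta} gives $\operatorname{Var}Z=O(n^2/|A_x|)(\mathbb EZ)^2$.

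Among the flats $\varphi$ counted by $Z$, the expected number having a parallel flat other than $\pm\varphi$ inside $X$ is at most $|G|2^{-q/2}\,\mathbb EZ$. So with probability $1-O(|G|^{-c})$, we have $Z>0$ and fewer than half of the counted flats have such a parallel. In that case $x\in X$ if and only if more than half of the counted flats have direction in $\cD(X)$.

By Markov's inequality, for at least half of all $X\in\cX$ this rule errs at only $O(|G|^{1-c})$ points. Such an $X$ is determined by $\cD(X)$, the list of errors, and its intersections with the copies of $\Omega$, the nonstandard points, and the cosets that are not free. Apart from $\cD(X)$, this is $O(|G|^{1-c}\log|G|)$ bits. Since the operad determines $\cD(X)$, the bound follows after decreasing $c$.
\end{proof}

\section{The saturation conjecture beyond rank two}\label{sec:sat}

\subsection{Large primes}
In this subsection $n$ is fixed and $p\to\infty$. By Lemma~\ref{cofibrant} and passage to annihilators, saturated transfer systems on $(C_p)^n$ correspond to families $\cC$ of subspaces of $V=\FF_p^n$ which contain $V$ and are closed under intersection. By Lemma~\ref{dictionary}(b), the family $\cC(X)$ attached to $X\in\cX$ consists of those $W$ for which $X/W$ has no nonzero period. Write $\cC_i$ for the set of $i$-dimensional members of $\cC$.

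\begin{theorem}\label{rank three}
As $p\to\infty$, the proportion of saturated transfer systems on $(C_p)^n$ which are linear isometric tends to $1$ for $n\le3$ and to $0$ for $n\ge4$.
\end{theorem}

\begin{proof}
For $n\le2$ and large $p$, every saturated transfer system is linear isometric \cite{rubin,macbrough}. For $n\ge4$, there are at least $p^{2(n-2)}\ge p^n$ subspaces of dimension two, and any set of them occurs as $\cC_2$. So there are at least $2^{p^n}$ saturated transfer systems, but only $2^{(p^n-1)/2}$ universes. The case $n=3$ follows from Lemmas~\ref{sparse} and~\ref{realize} below.
\end{proof}

\begin{lemma}\label{sparse}
There is a constant $C$ such that, for $n=3$, almost every family $\cC$ has $|\cC_1|\ge2$ and $|\cC_2|\le Cp$.
\end{lemma}

\begin{proof}
There are $M=p^2+p+1$ subspaces of each of the dimensions one and two. Fix a one-dimensional $W_0$. We may take $\cC_1$ to be any set containing $W_0$, and $\cC_2$ to be any set of the $p+1$ planes containing $W_0$. So there are at least $2^{M+p}$ families. Only $O(M2^p)$ of them have $|\cC_1|\le1$, since any two members of $\cC_2$ meet in a member of $\cC_1$.

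Suppose $|\cC_2|>Cp$, and let $Y$ be the set of one-dimensional subspaces outside $\cC$. Each element of $Y$ lies in at most one member of $\cC_2$. The number of members of $\cC_2$ containing a random one-dimensional subspace has mean $a\ge C/2$ and variance at most $a$. Hence $|Y|\le Ma/(a-1)^2$. For a suitable $C$, this leaves at most $2^{p^2/5}$ possible sets $Y$.

Given $Y$, choose $j=\min(|Y|,\lfloor p/2\rfloor)$ of its elements. At least $j(p+1)-\binom j2\ge3jp/4$ planes contain one of them, so there are at most $(p+2)^j2^{M-3jp/4}$ choices for $\cC_2$. The sets $Y$ with $|Y|\le p/2$ therefore contribute $O(2^M)$ families. The other sets $Y$ contribute at most $2^{p^2/5+M-3p^2/8+O(p\log p)}$. Both numbers are $o(2^{M+p})$.
\end{proof}

\begin{lemma}\label{realize}
Fix $C$, and let $n=3$. For large $p$, every family $\cC$ with $|\cC_1|\ge2$ and $|\cC_2|\le Cp$ is of the form $\cC(X)$.
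\end{lemma}

\begin{proof}
For each $W\in\cC_2$, choose a coset other than $W$, uniformly and independently. Then do the same for each $W\in\cC_1$, with one restriction: if $W$ lies in exactly one member of $\cC_2$, its coset must avoid the coset chosen for that member and its negative. At least $p^2/2$ choices remain. Call the chosen cosets and their negatives \emph{pieces}, and let $X\in\cX$ be their union.

We claim that, with positive probability, every line contained in $X$ lies in a piece. Fix a line $L$. A piece parallel to $L$ either contains it or misses it. So it suffices to show that the other pieces cover $L$ with probability at most $e^{-cp}$, since there are only $O(p^4)$ lines. We use Freedman's inequality \cite{freedman}: a martingale with increments bounded by $b$ and total conditional variance at most $v$ deviates by $t$ with probability at most $2\exp(-t^2/2(v+bt))$.

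Each choice adds at most two points of $L$. Each of the at most $Cp$ planar choices covers a given point with probability at most $2/(p-1)$. So the planar pieces leave at least $c_1p$ points of $L$ uncovered in expectation, and at least $c_1p/2$ points with probability $1-e^{-cp}$. Condition on the planar pieces. Each remaining choice covers a given point with probability at most $4/p^2$, so at least $c_2p$ points stay uncovered in expectation. Each such choice meets $L$ with probability at most $4/p$, so the martingale which exposes these choices has total conditional variance $O(p)$. The claim follows.

Fix $X$ as in the claim. An affine plane in $X$ contains $p(p+1)$ lines, and only $O(p)$ of them can lie in pieces other than the plane itself. So it is a piece. A subset of $\FF_p$ has no nonzero period exactly when it is nonempty and proper. Hence $\cC(X)_2=\cC_2$.

Now let $\dim W=1$. By the claim, $X/W$ consists of two parallel lines for each member of $\cC_2$ containing $W$, together with two points if $W\in\cC_1$. If $W\notin\cC_1$, then $X/W$ is empty or a pair of parallel lines, so $W\notin\cC(X)$. If $W\in\cC_1$ lies in two members of $\cC_2$, then $W\in\cC(X)$ because $\cC(X)$ is closed under intersection. If $W\in\cC_1$ lies in at most one, then $|X/W|$ is $2$ or $2p+2$. This is prime to $p$, so again $W\in\cC(X)$. Finally, both families contain $0$, since $|\cC_1|\ge2$.
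\end{proof}

\subsection{Fixed points}
Let $1\to\Lambda\to\widetilde G\to G\to1$ be an extension of finite groups, and write $\widetilde H$ for the preimage of $H\le G$. If $\cO$ is a $\widetilde G$-$N_\infty$ operad, then the fixed points of $\cO(m)^\Lambda$ under a subgroup of $G\times\mathfrak S_m$ are the fixed points of $\cO(m)$ under its preimage. So $\cO^\Lambda$ is a $G$-$N_\infty$ operad, in which $K\to H$ holds exactly when $\widetilde K\to_\cO\widetilde H$.

\begin{theorem}\label{fixed points}
Let $G$ be a finite group. A $G$-transfer system is saturated if and only if it is the transfer system of $\cL(U)^\Lambda$ for some such extension and some $\widetilde G$-universe $U$. The extension can be taken to be split, with $\Lambda$ an elementary Abelian $3$-group.
\end{theorem}

\begin{proof}
The transfer system of $\cL(U)^\Lambda$ is saturated because that of $\cL(U)$ is. Conversely, fix a saturated transfer system. Let $C$ range over representatives of the conjugacy classes of nontrivial cofibrant subgroups, and let $\bar\rho_C$ be the complex regular representation of $C$ with its trivial summand removed. Put
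\[
 Z=\coprod_CG/C,\qquad E=\bigoplus_C\operatorname{Ind}_C^G\bar\rho_C=\bigoplus_{z\in Z}E_z .
\]
The stabilizers $G_z$ are exactly the nontrivial cofibrant subgroups, and $E_z\cong\bar\rho_{G_z}$. Let $\Lambda=(\ZZ/3)^Z$ and $\widetilde G=\Lambda\rtimes G$. Let $\Lambda$ act on $E_z$ through the character $\xi_z(a)=e^{2\pi ia_z/3}$. This makes $E$ a representation of $\widetilde G$, and we take $U=(\RR[G]\oplus E)^\infty$.

The characters $1$, $\xi_z$, and $\bar\xi_z$ are all distinct. The corresponding $\Lambda$-isotypic parts of $U\otimes\CC$ are $\CC[G]^\infty$, $E_z^\infty$, and $\bar E_z^\infty$. Let $K\le H\le G$, and note that $\Lambda$ acts trivially on $\widetilde H/\widetilde K=H/K$. By Theorem~\ref{classification} and Clifford theory, $\widetilde K\to\widetilde H$ holds if and only if, for every $z$, each irreducible representation of $H\cap G_z$ occur in $E_z$ whenever it occurs in $\CC[H/K]\otimes E_z$.

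If $G_z\not\le H$, this is automatic, because the restriction of $\bar\rho_{G_z}$ to a proper subgroup contains the regular representation of that subgroup. If $G_z\le H$, the condition says that $\CC[H/K]\otimes\bar\rho_{G_z}$ has no nonzero $G_z$-fixed vector. Equivalently, $\CC[H/K]$ contains no nontrivial irreducible representation of $G_z$; that is, every $H$-conjugate of $G_z$ lies in $K$.

Thus $\widetilde K\to\widetilde H$ if and only if $K$ contains every cofibrant subgroup of $H$. By Lemma~\ref{cofibrant}, this is equivalent to $K\to H$.
\end{proof}

\begin{thebibliography}{HMOO22}

\bibitem[Ait26]{aitken}
E.~Aitken.
\newblock Equivariant linear isometries and infinite little discs operads via transfer systems.
\newblock arXiv:2601.15800.

\bibitem[Ban23]{bannwart}
J.~Bannwart.
\newblock Realization of saturated transfer systems on cyclic groups of order $p^nq^m$ by linear isometries $N_\infty$-operads.
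\newblock arXiv:2311.01608.

\bibitem[BBR21]{BBR}
S.~Balchin, D.~Barnes, and C.~Roitzheim.
\newblock $N_\infty$-operads and associahedra.
\newblock {\em Pacific J. Math.}, 315(2):285--304, 2021.

\bibitem[BH15]{BH}
A.~J. Blumberg and M.~A. Hill.
\newblock Operadic multiplications in equivariant spectra, norms, and transfers.
\newblock {\em Adv. Math.}, 285:658--708, 2015.

\bibitem[BHK+25]{bao}
L.~Bao, C.~Hazel, T.~Karkos, A.~Kessler, A.~Nicolas, K.~Ormsby, J.~Park, C.~Schleff, and S.~Tilton.
\newblock Transfer systems for rank two elementary abelian groups: characteristic functions and matchstick games.
\newblock {\em Tunis. J. Math.}, 2025.

\bibitem[BP21]{BP}
P.~Bonventre and L.~A. Pereira.
\newblock Genuine equivariant operads.
\newblock {\em Adv. Math.}, 381:107502, 2021.

\bibitem[CGM24]{CGM}
D.~Cheng, C.~Guo, and H.~Mouli.
\newblock The realizability problem for linear isometries and Steiner operads over cyclic groups.
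\newblock University of Michigan REU report, 2024.

\bibitem[Fre75]{freedman}
D.~A. Freedman.
\newblock On tail probabilities for martingales.
\newblock {\em Ann. Probab.}, 3:100--118, 1975.

\bibitem[GW18]{GW}
J.~J. Guti\'errez and D.~White.
\newblock Encoding equivariant commutativity via operads.
\newblock {\em Algebr. Geom. Topol.}, 18(5):2919--2962, 2018.

\bibitem[HMOO22]{HMOO}
U.~Hafeez, P.~Marcus, K.~Ormsby, and A.~M. Osorno.
\newblock Saturated and linear isometric transfer systems for cyclic groups of order $p^mq^n$.
\newblock {\em Topology Appl.}, 317:108162, 2022.

\bibitem[Jan90]{janson}
S.~Janson.
\newblock Poisson approximation for large deviations.
\newblock {\em Random Structures Algorithms}, 1:221--229, 1990.

\bibitem[KLSS11]{KLSS}
S.~Kopparty, V.~F. Lev, S.~Saraf, and M.~Sudan.
\newblock Kakeya-type sets in finite vector spaces.
\newblock {\em J. Algebraic Combin.}, 34:337--355, 2011.

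\bibitem[Mac23]{macbrough}
E.~MacBrough.
\newblock Equivariant linear isometries operads over Abelian groups.
\newblock arXiv:2311.08797.

\bibitem[Rub21a]{rubin_comb}
J.~Rubin.
\newblock Combinatorial $N_\infty$ operads.
\newblock {\em Algebr. Geom. Topol.}, 21, 2021.

\bibitem[Rub21b]{rubin}
J.~Rubin.
\newblock Detecting Steiner and linear isometries operads.
\newblock {\em Glasg. Math. J.}, 63, 2021.

\end{thebibliography}
\end{document}
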